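# The Herzog–Takayama resolution is a direct sum of simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzog and Takayama gave an explicit minimal free resolution for monomial ideals with linear quotients and a regular decomposition function. We give a short elementary proof of their theorem. The first syzygies define commuting operators, and products of these operators realize the resolution inside the chain complex of a simplex. The formula for the differential is then a substitution. Exactness holds because the complex splits over the ground field into chain complexes of simplices.

## 1. The theorem

Let $K$ be a field and $R=K[x_1,\dots,x_n]$. Let $I\subsetneq R$ be a monomial ideal with ordered set of minimal monomial generators $G=\{u_1,\dots,u_m\}$. Put $I_j=(u_1,\dots,u_j)$ and $I_0=0$.

The ideal has *linear quotients* if for every $j$ there is a subset $\operatorname{set}(u_j)$ of $[n]=\{1,\dots,n\}$ such that
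$$I_{j-1}:u_j=(x_t : t\in \operatorname{set}(u_j)).$$
For a monomial $w\in I$, let $g(w)$ be the first generator dividing $w$. The *decomposition function* $g$ is *regular* if
$$\operatorname{set}(g(x_tu))\subseteq \operatorname{set}(u)\qquad\text{for all } u\in G,\ t\in\operatorname{set}(u). \tag{1}$$
If $t\notin\operatorname{set}(u)$ then $g(x_tu)=u$, so for regular $g$ the inclusion (1) holds for every $t\in[n]$. For $\sigma\subseteq[n]$ put $\alpha(\sigma;t)=|\{s\in\sigma:s<t\}|$.

**Theorem** (Herzog–Takayama [HT, Theorem 1.12]). *Suppose that $I$ has linear quotients and $g$ is regular. Then $R/I$ has a minimal multigraded free resolution $F$ in which $F_0=R$ and $F_{k+1}$ has a basis*
$$f(\sigma;u),\qquad u\in G,\quad \sigma\subseteq\operatorname{set}(u),\quad |\sigma|=k.$$
*The multidegree of $f(\sigma;u)$ is that of $u\prod_{t\in\sigma}x_t$. The differential sends $f(\emptyset;u)$ to $u$, and for $\sigma\neq\emptyset$ it is*
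$$\partial f(\sigma;u)=\sum_{t\in\sigma}(-1)^{\alpha(\sigma;t)}\left(\frac{x_tu}{g(x_tu)}\,f(\sigma\setminus t;\,g(x_tu))-x_t\,f(\sigma\setminus t;\,u)\right), \tag{2}$$
*where $f(\tau;v)=0$ if $\tau\not\subseteq\operatorname{set}(v)$.*

We make no assumption on the field or on the degrees of $u_1,\dots,u_m$.

## 2. Earlier proofs and what is new

The theorem contains the resolutions of Eliahou and Kervaire [EK] for stable ideals and of Aramova, Herzog and Hibi [AHH] for squarefree stable ideals. It also applies to matroidal ideals [HT, Theorem 1.10]. I know of two algebraic approaches to the general case.

* **Mapping cones.** Herzog and Takayama add one generator at a time. They check that the proposed comparison map is a chain map by expanding and matching signed double sums. A separate case analysis shows that the calculation respects the convention $f(\tau;v)=0$. The extensions by VandeBogert [V] to strongly Koszul algebras and by Ferraro and Utkina [FU] to skew polynomial rings follow this method.

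* **Algebraic Morse theory.** Sköldberg [S, Theorems 1 and 2] gives the least computational proof I know, and it applies to a larger class of modules. He starts from a two-sided Koszul resolution of infinite rank, constructs a Morse matching on it, and applies the main theorems of algebraic Morse theory. He then determines which reduction paths contribute to the differential.

Goodarzi [G] and Dochtermann and Mohammadi [DM] showed further, by geometric constructions, that the resolution is supported on a regular cell complex.

The contribution of this paper is a new proof. We construct commuting operators $D_1,\dots,D_n$ on the free module with basis $(e_u)_{u\in G}$, and we define
$$f(\sigma;u)=\langle\sigma\rangle\otimes\Big(\prod_{t\in\sigma}D_t\Big)e_u,$$
where $\langle\sigma\rangle$ is a face of a simplex. The differential is the ordinary simplicial boundary. This definition removes the main work of the earlier proofs:

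1. The identity $\partial^2=0$ is inherited from the simplex. There is no chain map to verify and no path to enumerate.
2. The rule $f(\tau;v)=0$ for $\tau\not\subseteq\operatorname{set}(v)$ is a true equation, so it needs no consistency check.
3. Exactness follows from one triangular change of basis. It needs no auxiliary resolution, mapping cone, long exact sequence or Morse theory.

Some ingredients have precedents. Step 1 below proves, in operator form, the properties of $g$ found in [HT, Lemmas 1.7 and 1.11], which go back to [EK] for stable ideals. The link between normal forms and commuting matrices is familiar from Mourrain's criterion [M]. Complexes built from images of products of commuting operators occur, with different maps, in Hodge theory [CKS]. To my knowledge, the construction in Step 3 and the splitting in Step 4 are new for this resolution.

## 3. The proof

For $S\subseteq[n]$, let $\Lambda(S)$ be the augmented chain complex of the simplex on $S$. It has $K$-basis $\langle\sigma\rangle$ for $\sigma\subseteq S$, with $\langle\sigma\rangle$ in homological degree $|\sigma|$, and
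$$\partial\langle\sigma\rangle=\sum_{t\in\sigma}(-1)^{\alpha(\sigma;t)}\langle\sigma\setminus t\rangle .$$
The only homological fact we use is that this complex is exact when $S\ne\emptyset$. (Coning with the vertex $\min S$ is a contracting homotopy.) The complex $\Lambda(\emptyset)$ is $K$ in degree $0$.

### Step 1. Commuting operators

Let $P=\bigoplus_{u\in G}Re_u$, and define $\varepsilon:P\to I$ by $\varepsilon(e_u)=u$. A *term* is an element $ce_u$ with $c$ a monomial. Call it *standard* if no $x_t$ with $t\in\operatorname{set}(u)$ divides $c$. For $u=u_j$ this says that $c\notin I_{j-1}:u_j$, that is, $g(cu)=u$. So each monomial $w\in I$ is the image under $\varepsilon$ of exactly one standard term, namely
$$[w]=\frac{w}{g(w)}\,e_{g(w)} .$$

Define $R$-linear maps $T_t:P\to P$ by $T_te_u=[x_tu]$. If $[w]=ce_u$, then $T_t[w]=c\,[x_tu]$ is a term with image $x_tw$. It is standard, because $[x_tu]$ is standard and $c$ involves no variable indexed by $\operatorname{set}(u)\supseteq\operatorname{set}(g(x_tu))$. Thus $T_t[w]=[x_tw]$, and so
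$$T_sT_te_u=[x_sx_tu]=T_tT_se_u .$$
Hence the $R$-linear operators $D_t=T_t-x_t$ also commute. Explicitly,
$$D_te_u=\frac{x_tu}{g(x_tu)}\,e_{g(x_tu)}-x_te_u, \tag{3}$$
and in particular $\varepsilon D_t=0$.

### Step 2. Their products are triangular

Let $P_{<u}$ be the submodule generated by the $e_v$ with $v$ earlier than $u$. If $t\notin\operatorname{set}(u)$, then $g(x_tu)=u$ and $D_te_u=0$. If $t\in\operatorname{set}(u)$, then $g(x_tu)$ is earlier than $u$ and $D_te_u\in -x_te_u+P_{<u}$. In particular, every $D_t$ preserves every $P_{<u}$.

For $a\in\mathbb N^n$ write $D^a=\prod_t D_t^{a_t}$, $x^a=\prod_t x_t^{a_t}$ and $\operatorname{supp}a=\{t:a_t>0\}$. Then
$$
\begin{aligned}
D^ae_u&=0 &&\text{if } \operatorname{supp}a\not\subseteq\operatorname{set}(u),\\
D^ae_u&\in\pm x^ae_u+P_{<u} &&\text{if } \operatorname{supp}a\subseteq\operatorname{set}(u).
\end{aligned}\tag{4}
$$
For the first line, use commutativity to apply first a factor that kills $e_u$. For the second, apply the factors one at a time.

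### Step 3. The complex

Put $D_\sigma=\prod_{t\in\sigma}D_t$. The tensor product $\Lambda([n])\otimes_KP$ is a complex of $R$-modules, with $\partial$ acting on the first factor. Since $D_\sigma P\subseteq D_{\sigma\setminus t}P$, it has the subcomplex
$$C=\bigoplus_{\sigma\subseteq[n]}\langle\sigma\rangle\otimes D_\sigma P,\qquad C_0=P .$$
This subcomplex is generated over $R$ by the elements
$$f(\sigma;u):=\langle\sigma\rangle\otimes D_\sigma e_u\qquad(\sigma\subseteq[n],\ u\in G).$$

By (4), $f(\sigma;u)=0$ if $\sigma\not\subseteq\operatorname{set}(u)$. The remaining elements form an $R$-basis of $C$. To see this, fix $\sigma$ and take a nontrivial combination $\sum r_uD_\sigma e_u$ over the $u$ with $\sigma\subseteq\operatorname{set}(u)$. If $v$ is the last generator with $r_v\ne0$, then by (4) the coefficient of $e_v$ is $\pm r_v\prod_{t\in\sigma}x_t\neq0$.

For $\sigma\ne\emptyset$, the simplicial boundary is
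$$\partial f(\sigma;u)=\sum_{t\in\sigma}(-1)^{\alpha(\sigma;t)}\,\langle\sigma\setminus t\rangle\otimes D_{\sigma\setminus t}(D_te_u).$$
Substituting (3) gives formula (2).

### Step 4. Exactness

Every term of $P$ can be written uniquely as $x^a\,ce_u$ with $ce_u$ standard and $\operatorname{supp}a\subseteq\operatorname{set}(u)$. Replace this term by
$$b=D^a(ce_u)\in\pm x^a\,ce_u+P_{<u}.$$
The replacement is triangular with respect to the order on $G$, so the elements $b$ form a $K$-basis $B$ of $P$. Put $S_b=\operatorname{supp}a$.

If $\sigma\subseteq\operatorname{set}(u)$, then $D_\sigma$ sends $b$ to the basis element obtained by raising $a_t$ by one for each $t\in\sigma$. Otherwise $D_\sigma b=0$, by (4). Therefore $D_\sigma P$ has $K$-basis $\{b\in B:\sigma\subseteq S_b\}$. Grouping the elements $\langle\sigma\rangle\otimes b$ according to $b$ gives a decomposition into complexes of vector spaces:
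$$C=\bigoplus_{b\in B}\Lambda(S_b)\otimes b . \tag{5}$$

The summands with $a\ne0$ are exact. The summands with $a=0$ are the lines spanned by the standard terms, in degree $0$. So $H_k(C)=0$ for $k>0$, and the standard terms give a $K$-basis of $H_0(C)$. The map $\varepsilon$ kills $\partial C_1=\sum_tD_tP$ and sends the standard terms bijectively to the monomials of $I$. Hence it induces an isomorphism $H_0(C)\cong I$.

Setting $F_0=R$ and $F_{k+1}=C_k$, with first map $\varepsilon$, we obtain a free resolution of $R/I$. Formula (2) is homogeneous for the stated multidegrees. The resolution is minimal because $x_tu$ is never a minimal generator, so $x_tu/g(x_tu)\neq1$. This proves the theorem. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### 4.1. The iterated mapping cone

The complex $F$ is the iterated mapping cone of [HT], with the same basis and signs.

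Let $F^{(j)}$ be the submodule generated by $F_0$ and the $f(\sigma;u_i)$ with $i\le j$. The sets and the decomposition function of $I_j$ are the restrictions of those of $I$, so the theorem shows that $F^{(j)}$ resolves $R/I_j$.

Identify the $f(\sigma;u_j)$ with the basis of the Koszul complex on $(x_t:t\in\operatorname{set}(u_j))$, and let $\kappa$ be its differential. On these elements the differential of $F$ has the form $\psi-\kappa$, where $\psi$ takes values in $F^{(j-1)}$ and $\psi f(\emptyset;u_j)=u_j$. The identity $\partial^2=0$ gives $\partial\psi=\psi\kappa$. So $\psi$ is a chain map lifting multiplication by $u_j$ from $R/(I_{j-1}:u_j)$ to $R/I_{j-1}$, and $F^{(j)}$ is its cone.

### 4.2. Regularity is equivalent to commutativity

The operators $D_t$ are defined for any ideal with linear quotients. Step 1 shows that they commute if $g$ is regular.

Conversely, suppose that they commute. Let $s\notin\operatorname{set}(u)$ and $v=g(x_tu)$. Then
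$$\frac{x_tu}{v}\,D_se_v=D_sT_te_u=T_tD_se_u=0 .$$
Thus $D_se_v=0$, so $s\notin\operatorname{set}(v)$. This proves (1).

### 4.3. Sköldberg's extension to modules

The same four steps prove the more general result [S, Theorem 2].

Let $P=\bigoplus_{i=1}^m Re_i$ carry a term order, and let $\varepsilon:P\to M$ be a graded surjection with $\ker\varepsilon\subseteq(x_1,\dots,x_n)P$. Assume that the initial module of $\ker\varepsilon$ is generated by the terms $x_te_i$ with $t\in\operatorname{set}(i)$, for some subsets $\operatorname{set}(i)\subseteq[n]$. Define standard terms as before. By Macaulay's basis theorem, $\varepsilon$ maps their $K$-span $W$ isomorphically onto $M$.

Let $T_te_i=\sum_kp_{tik}e_k$ be the element of $W$ with image $x_t\varepsilon(e_i)$. Sköldberg's hypothesis, called *crit-monotonicity*, is that $p_{tik}\ne0$ implies $\operatorname{set}(k)\subseteq\operatorname{set}(i)$.

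**Proposition.** *Under this hypothesis, $M$ has a minimal free resolution with basis $f(\sigma;i)$, $\sigma\subseteq\operatorname{set}(i)$, in homological degree $|\sigma|$, and differential*
$$\partial f(\sigma;i)=\sum_{t\in\sigma}(-1)^{\alpha(\sigma;t)}\Big(\sum_kp_{tik}\,f(\sigma\setminus t;k)-x_t\,f(\sigma\setminus t;i)\Big),$$
*where $f(\tau;k)=0$ if $\tau\not\subseteq\operatorname{set}(k)$.*

This is Sköldberg's differential up to an overall sign.

*Proof.* The hypothesis gives $T_tW\subseteq W$, as in Step 1, and $\varepsilon T_t=x_t\varepsilon$. So $T_sT_te_i$ and $T_tT_se_i$ are elements of $W$ with the same image, and are equal. Hence the operators $D_t=T_t-x_t$ commute.

If $t\notin\operatorname{set}(i)$, then $D_te_i=0$. Otherwise $D_te_i$ is an element of $\ker\varepsilon$ whose only nonstandard summand is $-x_te_i$, which is therefore its initial term. So for any term $p$, all terms of $D_tp$ are at most $x_tp$. As in Step 2, it follows that $D^ae_i$ has initial term $\pm x^ae_i$ if $\operatorname{supp}a\subseteq\operatorname{set}(i)$, and is zero otherwise.

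Use this statement in place of (4). In Step 3, nonzero multiples of $D_\sigma e_i$ for distinct $i$ have distinct initial terms, which gives linear independence. In Step 4, the initial terms of the elements $b$ run, up to sign, exactly once through all terms of $P$. These elements therefore form a $K$-basis, since a term order is a well-order. The decomposition (5) follows as before, and shows that $C$ resolves $M$.

Substituting $D_te_i=\sum_kp_{tik}e_k-x_te_i$ into the simplicial boundary gives the stated formula. The resolution is minimal because $D_te_i\in\ker\varepsilon\subseteq(x_1,\dots,x_n)P$. ∎

## References

[AHH] A. Aramova, J. Herzog and T. Hibi, *Squarefree lexsegment ideals*, Math. Z. 228 (1998), 353–378.

[CKS] E. Cattani, A. Kaplan and W. Schmid, *$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure*, Invent. Math. 87 (1987), 217–252.

[DM] A. Dochtermann and F. Mohammadi, *Cellular resolutions from mapping cones*, arXiv:1311.4599.

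[EK] S. Eliahou and M. Kervaire, *Minimal resolutions of some monomial ideals*, J. Algebra 129 (1990), 1–25.

[FU] L. Ferraro and L. Utkina, *The Herzog–Takayama resolution over a skew polynomial ring*, arXiv:2412.03769.

[G] A. Goodarzi, *Cellular structure for the Herzog–Takayama resolution*, arXiv:1305.4302.

[HT] J. Herzog and Y. Takayama, *Resolutions by mapping cones*, Homology Homotopy Appl. 4 (2002), no. 2, 277–294; arXiv:math/0101081.

[M] B. Mourrain, *A new criterion for normal form algorithms*, in: AAECC-13, Lecture Notes in Comput. Sci. 1719, Springer, 1999.

[S] E. Sköldberg, *Resolutions of modules with initially linear syzygies*, arXiv:1106.1913.

[V] K. VandeBogert, *Iterated mapping cones for strongly Koszul algebras*, arXiv:2104.00037.
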